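\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rnz}{\R\setminus\{0\}}

\begin{document}

\title{A short proof of the flat trace formula for the equivariant Ruelle dynamical $\zeta$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

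\begin{abstract}
Hochs and Saratchandran expressed the Ruelle dynamical $\zeta$-function of an equivariant flow, for a proper, cocompact group action, in terms of a distributional trace. Their proof rests on an equivariant version of Guillemin's trace formula. We derive both results from the definitions by one change of variables, which turns the relevant Schwartz kernel into a smooth function times a Dirac distribution. We also specify the sense in which the sums and integrals involved have to converge, and show by examples that this cannot be left out.
\end{abstract}

\tableofcontents

\section{Introduction}

The equivariant Ruelle $\zeta$-function is built from the flow curves that return to their starting point up to a given group element. Its main general property is that its logarithm is a distributional trace of the flow on differential forms. This paper gives a short, self-contained proof of that fact, and of the trace formula behind it.

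\subsection*{Background and motivation}

Let a unimodular group $G$ act properly and cocompactly on a manifold $M$, commuting with a flow $\varphi$, and let $g\in G$. Hochs and Saratchandran \cite{HS} defined a function $R^g_{\varphi,\nabla^F}$ in terms of the flow curves $\gamma$ with $\gamma(l)=g\gamma(0)$. Their main result, Theorem 3.4 in \cite{HS}, is the equality
\begin{equation}\label{eq main}
R^g_{\varphi,\nabla^F}(\sigma)=\exp\Bigl(-\bigl\langle \Tr^\flat_g\bigl((-1)^NN\Phi^*\bigr),\psi_\sigma\bigr\rangle\Bigr),
\qquad \psi_\sigma(t):=\frac{e^{-\sigma|t|}}{|t|}.
\end{equation}
Most of the work lies in the companion paper \cite{HSG}, which generalises Guillemin's trace formula \cite{Guillemin} to this setting.

The shortest self-contained proof of Guillemin's formula that we know is Appendix B of Dyatlov and Zworski's paper \cite{DZ}; see Section 3 of \cite{SW} for a detailed version. One first estimates the wave front set of the kernel of the flow on $\R\times M\times M$, and of its push-forward to $M\times M$, to see that the trace exists. One then introduces the return time and return map of a local section, writes the kernel as a product of Dirac distributions, and pulls this back to the diagonal. In \cite{HSG}, too, the wave front condition (Proposition 2.13), the structure of the set of flow curves (Lemmas 2.25 and 2.26) and the value of the trace (Theorem 2.28) are separate results.

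\subsection*{Method and results}

We replace these steps by one substitution. In a flow box, consider the displacement
\[
v=\varphi_t(g^{-1}m)-m .
\]
It does not depend on the coordinate $s$ along the flow. So it is a map between spaces of equal dimension: its arguments are $t$ and the transverse coordinates. Nondegeneracy of the flow says precisely that this map is a local diffeomorphism near its zeroes. With $v$ as the integration variable, the kernel becomes
\begin{equation}\label{eq normal form}
b(s,v)\,\delta(w),\qquad b\text{ smooth},
\end{equation}
in coordinates $(s,w,v)$ on $M\times M$ in which the diagonal is $\{v=0\}$. Everything is read off from this. The relevant flow curves are isolated, the wave front condition holds, and restricting to the diagonal means setting $v=0$. The factor $|\det(1-P_\gamma)|$ is the Jacobian of the substitution. We need no return map, no kernel on $\R\times M\times M$, and no wave front set other than that of \eqref{eq normal form}.

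The ingredients are classical. Flow boxes and a partition of unity are used as in \cite{DZ}. Substituting the displacement is how one evaluates the contribution of a simple fixed point of a map \cite{AB}. The view of such kernels as Dirac distributions transverse to the diagonal goes back to \cite{Guillemin} and Chapter VI of \cite{GS}. Differentiating a characteristic polynomial, as in \eqref{eq supertrace} below, is the idea of Lemma 3.3 in \cite{HS}. The simplification comes from substituting in time and space together, before restricting to the diagonal.

The results are Theorem \ref{thm Guillemin} (the trace formula) and Theorem \ref{thm main} (the equality \eqref{eq main}). They are proved in Section \ref{sec proofs}, without using any result from \cite{HS,HSG}. The identities at their core hold for every $g$-nondegenerate flow. Countability of the length spectrum, assumed in \cite{HS}, is a consequence.

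Theorem 3.4 in \cite{HS} also states that the two sides of \eqref{eq main} are defined for the same $\sigma$. Taken literally this is false, and we prove it with two clarifications.
\begin{enumerate}
\item The $\zeta$-function is a limit of truncations to $|l|\le r$. Each truncation should converge absolutely. This is automatic if the conjugacy class of $g$ is closed (Proposition \ref{prop closed}). Without it, either implication can fail (Examples \ref{ex torus} and \ref{ex dyadic}).
\item Convergence of the limit corresponds to cutting off $\psi_\sigma$ symmetrically, as is done in the proof in \cite{HS}. The arbitrary cutoffs allowed by the definition there correspond to absolute convergence. We prove both equivalences. They differ (Example \ref{ex primes}).
\end{enumerate}

\section{Preliminaries and results}

The notation follows \cite{HS}.

\subsection{The equivariant Ruelle dynamical $\zeta$-function}

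Let $M$ be a second countable smooth manifold of dimension $n$, not necessarily connected. Let $G$ be a unimodular, locally compact group with a smooth, proper action on $M$ such that $M/G$ is compact. Fix $\chi\in C_c^\infty(M)$ with $\int_G\chi(xm)\,dx=1$ for all $m\in M$. Fix $g\in G$ with unimodular centraliser $Z$, and an invariant measure $d(hZ)$ on $G/Z$. Let $\varphi$ be the flow of a complete, $G$-invariant vector field $u$ without zeroes. Let $F\to M$ be an equivariant vector bundle with an invariant flat connection $\nabla^F$. We write $\tau_t$ for parallel transport along the flow for time $t$.

For $x\in G$, put
\[
Y_x:=\{(l,m)\in(\Rnz)\times M;\ \varphi_l(m)=xm\}.
\]
Its projection to $\Rnz$ is the length spectrum $L_x(\varphi)$. Let $\Gamma^x_l(\varphi)$ be the set of flow curves $\gamma$ with $(l,\gamma(0))\in Y_x$, modulo time shifts. For such a curve and $m=\gamma(0)$, the map $T_m(\varphi_l\circ x^{-1})$ fixes $u(m)$, and induces an endomorphism $P^x_\gamma$ of $T_mM/\R u(m)$. We also have the endomorphism $\rho_x(\gamma):=x\circ\tau_{-l}$ of $F_m$. Both depend on $l$. Both are replaced by conjugate maps if we shift time, or replace $(x,\gamma)$ by $(hxh^{-1},h\gamma)$. Note that $\Gamma_l^{hxh^{-1}}(\varphi)=h\cdot\Gamma^x_l(\varphi)$.

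The flow is \emph{$g$-nondegenerate} if all the maps $1-P^g_\gamma$ are invertible. The same is then true for every conjugate of $g$. We write
\[
\int_\gamma f:=\int_{I_\gamma}f(\gamma(s))\,ds,
\]
where the interval $I_\gamma$ parametrises the image of $\gamma$ once. For a $g$-nondegenerate flow and $h\in G$, set
\[
a_l(h):=\sum_{\gamma\in\Gamma_l^{hgh^{-1}}(\varphi)}\sgn\det\bigl(1-P_\gamma^{hgh^{-1}}\bigr)\,\tr\bigl(\rho_{hgh^{-1}}(\gamma)\bigr)\int_\gamma\chi .
\]

\begin{definition}[Definition 2.7 in \cite{HS}]
For $\sigma\in\C$ and $r>0$, consider the \emph{truncation}
\begin{equation}\label{eq truncation}
S_r(\sigma):=\int_{G/Z}\ \sum_{l\in L_g(\varphi)\cap[-r,r]}\psi_\sigma(l)\,a_l(h)\,d(hZ).
\end{equation}
Then $R^g_{\varphi,\nabla^F}(\sigma):=\exp\bigl(\lim_{r\to\infty}S_r(\sigma)\bigr)$, where this exists.
\end{definition}

An integral over $G/Z$ of a sum over $l$ and $\gamma$ \emph{converges absolutely} if it is finite when all factors, including $\chi$, are replaced by their absolute values. For \eqref{eq truncation}, this property does not depend on $\sigma$, and says nothing about growth in $r$.

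\subsection{The flat $g$-trace}

Fix an invariant positive density on $M$. Let $E\to M$ be an equivariant vector bundle, and $T\colon\Gamma_c^\infty(E)\to\Gamma^\infty(E)$ a continuous, equivariant operator. For $x\in G$, let $x\cdot\kappa$ denote the Schwartz kernel of $x\circ T$. Let $\Delta\cong M$ be the diagonal in $M\times M$, and $\mathcal N^*\Delta$ its conormal bundle.

\begin{definition}[Definition 3.1 in \cite{HS}]
The operator $T$ is \emph{flat $g$-trace class} if $\WF(hgh^{-1}\cdot\kappa)\cap\mathcal N^*\Delta=\emptyset$ for all $h\in G$, and
\begin{equation}\label{eq flat trace}
\int_{G/Z}\bigl\langle\tr(hgh^{-1}\cdot\kappa)|_\Delta,f\bigr\rangle\,d(hZ)
\end{equation}
converges for all $f\in C_c^\infty(M)$ and is a distribution in $f$. Its value at $f=\chi$ is $\Tr_g^\flat(T)$.
\end{definition}

Let $\Phi$ be an equivariant, fibrewise linear flow on $E$ over $\varphi$, and $A$ an equivariant endomorphism of $E$ commuting with $\Phi$. For $\psi\in C_c^\infty(\Rnz)$ and a section $\xi$, put
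\[
(\Phi^*_\psi\xi)(m):=\int_\R\psi(t)\,\Phi_{-t}\,\xi(\varphi_t(m))\,dt,
\qquad
\langle\Tr^\flat_g(A\Phi^*),\psi\rangle:=\Tr^\flat_g(A\Phi_\psi^*).
\]
For $\gamma\in\Gamma^x_l(\varphi)$, the endomorphisms $Ax\Phi_{-l}$ of the fibres $E_{\gamma(s)}$ are intertwined by $\Phi$. Their common trace is denoted by $\tr(Ax\Phi_{-l}|_\gamma)$.

In \eqref{eq main}, one takes $E=\bigwedge T^*M\otimes F$, $\Phi_t=\wedge(T\varphi_{-t})^*\otimes\tau_t$ and $A=(-1)^NN$, where $N$ is the degree of forms. For these data, we abbreviate
\[
\Theta:=\Tr_g^\flat\bigl((-1)^NN\Phi^*\bigr).
\]

\begin{definition}
For $r>1$, an \emph{$r$-cutoff} is a function $\psi\in C_c^\infty(\Rnz)$ with values in $[0,1]$ that equals $1$ where $1/r<|t|<r$. It is \emph{radial} if it is even, and non-increasing on $[1,\infty)$.

Suppose that $(-1)^NN\Phi^*_\psi$ is flat $g$-trace class for all $\psi\in C_c^\infty(\Rnz)$. The \emph{pairing} $\langle\Theta,\psi_\sigma\rangle$ is well-defined and equal to $c$ if, for each $\varepsilon>0$, there is an $r$ such that $|\langle\Theta,\psi\psi_\sigma\rangle-c|<\varepsilon$ for all $r$-cutoffs $\psi$. This is the definition in \cite{HS}. Using only radial $r$-cutoffs gives the \emph{radial pairing}.
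\end{definition}

\subsection{Results}

\begin{theorem}[Equivariant Guillemin trace formula]\label{thm Guillemin}
Suppose that $\varphi$ is $g$-nondegenerate. Then $L_g(\varphi)$ and the sets $\Gamma^g_l(\varphi)$ are countable. Let $\psi\in C_c^\infty(\Rnz)$, let $\kappa$ be the kernel of $A\Phi_\psi^*$, and let $x=hgh^{-1}$. Then $\WF(x\cdot\kappa)\cap\mathcal N^*\Delta=\emptyset$, and for all $f\in C_c^\infty(M)$,
\begin{equation}\label{eq Guillemin}
\bigl\langle\tr(x\cdot\kappa)|_\Delta,f\bigr\rangle=\sum_{l\in L_g(\varphi)}\psi(l)\sum_{\gamma\in\Gamma^x_l(\varphi)}\frac{\tr(Ax\Phi_{-l}|_\gamma)}{|\det(1-P^x_\gamma)|}\int_\gamma f ,
\end{equation}
with finitely many nonzero terms. If the integral over $G/Z$ of the right hand side converges absolutely for $f=\chi$, then $A\Phi_\psi^*$ is flat $g$-trace class, and $\Tr^\flat_g(A\Phi^*_\psi)$ equals that integral.
\end{theorem}

\begin{theorem}\label{thm main}
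Suppose that $\varphi$ is $g$-nondegenerate.
\begin{itemize}
\item[(a)] For all $\psi\in C_c^\infty(\Rnz)$,
\[
\langle\Theta,\psi\rangle=-\int_{G/Z}\sum_{l\in L_g(\varphi)}\psi(l)\,a_l(h)\,d(hZ),
\]
in the strong sense that the two integrals over $G/Z$ have the same integrand.
\end{itemize}
Suppose also that the truncations \eqref{eq truncation} converge absolutely. Let $\sigma\in\C$, and write $c_l:=\psi_\sigma(l)\int_{G/Z}a_l(h)\,d(hZ)$.
\begin{itemize}
\item[(b)] The radial pairing $\langle\Theta,\psi_\sigma\rangle$ is well-defined if and only if $\lim_{r\to\infty}S_r(\sigma)$ exists.
\item[(c)] The pairing $\langle\Theta,\psi_\sigma\rangle$ is well-defined if and only if $\sum_l|c_l|<\infty$.
\end{itemize}
Whenever either pairing is well-defined, \eqref{eq main} holds.
\end{theorem}

\section{Proofs of the trace formulas}\label{sec proofs}

\subsection{The displacement as a coordinate}

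Suppose that $\varphi$ is $g$-nondegenerate, fix a conjugate $x$ of $g$, and write $\theta(t,m):=\varphi_t(x^{-1}m)$. Let $(l,m_0)\in Y_x$, and let $\gamma$ be the flow curve with $\gamma(0)=m_0$. Choose coordinates $m=(s,y)\in\R\times\R^{n-1}$ centred at $m_0$ in which $u=\partial/\partial s$. For $(t,m)$ near $(l,m_0)$, we can form $v:=\theta(t,m)-m\in\R^n$.

\begin{lemma}\label{lem displacement}
There is a neighbourhood $U=\{s\in J,\ (t,y)\in W\}$ of $(l,m_0)$, with $J$ an interval, on which $v$ depends only on $(t,y)$, and $(t,y)\mapsto v$ is a diffeomorphism from $W$ onto an open set. It maps $(l,0)$ to $0$, with Jacobian determinant $\det(P^x_\gamma-1)$ at that point.
\end{lemma}

\begin{proof}
We have $\partial_t\theta=u$. Since $\theta(t,\cdot)$ commutes with the flow, also $\partial_s\theta=u$. Hence $\partial_sv=0$, and at $(t,y)=(l,0)$,
\[
\frac{\partial v}{\partial(t,y)}=\begin{pmatrix}1&*\\0&P^x_\gamma-1\end{pmatrix}.
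\]
Apply the inverse function theorem.
\end{proof}

In particular, $Y_x\cap U=\{v=0\}$ is the single arc $\{l\}\times\gamma(J)$. The set $Y_x$ is closed in $(\Rnz)\times M$, so any compact subset of $(\Rnz)\times M$ meets it inside finitely many such arcs. Therefore there are countably many pairs $(l,\gamma)$, and the right hand side of \eqref{eq Guillemin} is a finite sum of convergent integrals.

\subsection{Proof of Theorem \ref{thm Guillemin}}

Wave front sets and restrictions of distributions are local and independent of coordinates (Section 8.2 in \cite{Hormander}). Beyond this we only use the following. If $b$ is smooth, then
\begin{equation}\label{eq delta}
\WF\bigl(b(s,v)\delta(w)\bigr)\subset\operatorname{span}\{dw_j\},
\qquad
\bigl(b(s,v)\delta(w)\bigr)\big|_{v=0}=b(s,0)\delta(w).
\end{equation}
Indeed, after multiplication by a test function, the Fourier transform decays rapidly in the variables dual to $(s,v)$, uniformly in those dual to $w$. The same bounds hold uniformly if $\delta$ is replaced by mollifiers. So the second claim follows from the continuity of restriction, Theorem 8.2.4 in \cite{Hormander}.

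\begin{proof}[Proof of Theorem \ref{thm Guillemin}]
Let $B(t,m):=Ax\Phi_{-t}\colon E_{\theta(t,m)}\to E_m$. For $\eta\in C_c^\infty((\Rnz)\times M)$, let $\kappa_\eta$ be the kernel of the operator mapping a section $\xi$ to
\[
m\mapsto\int_\R\eta(t,m)B(t,m)\,\xi(\theta(t,m))\,dt .
\]
For $\eta=\psi\otimes f$, this operator is $f\circ x\circ A\Phi_\psi^*$. So the wave front condition and \eqref{eq Guillemin} follow if we show that $\WF(\kappa_\eta)\cap\mathcal N^*\Delta=\emptyset$ and
\begin{equation}\label{eq local}
\langle\tr\kappa_\eta|_\Delta,1\rangle=\sum_{l,\gamma}\frac{\tr(Ax\Phi_{-l}|_\gamma)}{|\det(1-P^x_\gamma)|}\int_\gamma\eta(l,\cdot).
\end{equation}
By a partition of unity, we may assume that $\supp\eta$ either misses $Y_x$ or lies in a set $U$ as in Lemma \ref{lem displacement}. In the first case, $\supp\kappa_\eta$ misses $\Delta$, and both sides vanish.

In the second case, trivialise $E$ over the chart. Multiplying the density on $M$ by a positive function divides the kernel by that function, and this cancels in \eqref{eq local}. So we may use Lebesgue measure. Write $v\mapsto(\hat t(v),\hat y(v))$ for the inverse of the diffeomorphism in Lemma \ref{lem displacement}. For a test function $\Xi(m,m')$, substituting $v$ for $(t,y)$ gives
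\begin{align*}
\langle\kappa_\eta,\Xi\rangle
&=\int(\eta B)(t,m)\,\Xi\bigl(m,m+v(t,y)\bigr)\,dt\,dy\,ds\\
&=\int b(s,v)\,\Xi(m,m+v)\big|_{m=(s,\hat y(v))}\,dv\,ds,
\end{align*}
where $b$ is the smooth, compactly supported, matrix-valued function
\[
b(s,v):=\frac{\eta B}{|\det(\partial v/\partial(t,y))|}\bigg|_{(t,y)=(\hat t(v),\hat y(v))}.
\]
Near the support of $\kappa_\eta$, use the coordinates $s$, $v=m'-m$ and $w=y-\hat y(v)$ on $M\times M$. They arise from $(m,m')$ by two shears, so $dm\,dm'=ds\,dw\,dv$, and the computation above says that
\[
\kappa_\eta=b(s,v)\,\delta(w).
\]
The diagonal is $\{v=0\}$. Its conormal bundle is spanned by the $dv_j$, and $w=y$ on it. By \eqref{eq delta}, the wave front condition holds, and $\kappa_\eta|_\Delta=b(s,0)\delta(y)$. By Lemma \ref{lem displacement},
\[
\tr b(s,0)=\frac{\tr(Ax\Phi_{-l}|_\gamma)}{|\det(1-P^x_\gamma)|}\,\eta(l,\gamma(s)).
\]
Integrating over $s$ gives \eqref{eq local}.

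For the last claim, let $C\subset M$ be compact. No orbit misses $\{\chi\neq0\}$, so there are $x_1,\dots,x_k\in G$ such that $\sum_i|\chi\circ x_i|$ has a positive lower bound on $C$. In the absolutely convergent integral, replacing $|\chi|$ by $|\chi\circ x_i|$ amounts to replacing $h$ by $x_ih$, and so does not change the value. Hence, for $f$ supported in $C$, the integral \eqref{eq flat trace} converges and is bounded by a constant times $\sup|f|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

\begin{proof}
Let $x=hgh^{-1}$, $\gamma\in\Gamma_l^x(\varphi)$ and $D:=T_{\gamma(0)}(\varphi_l\circ x^{-1})$. Then $x\Phi_{-l}=\wedge D^*\otimes\rho_x(\gamma)$ at $\gamma(0)$. Since $D$ fixes $u$,
\[
\sum_p(-z)^p\tr(\wedge^pD)=\det(1-zD)=(1-z)\det(1-zP^x_\gamma).
\]
Differentiating at $z=1$, we find that
\begin{equation}\label{eq supertrace}
\tr\bigl((-1)^NNx\Phi_{-l}|_\gamma\bigr)=-\det(1-P^x_\gamma)\,\tr\rho_x(\gamma).
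\end{equation}
Inserting this in \eqref{eq Guillemin} proves (a).

It remains to compare ways of summing a series. If the truncations converge absolutely, then all operators $(-1)^NN\Phi^*_\psi$ are flat $g$-trace class by Theorem \ref{thm Guillemin} and \eqref{eq supertrace}. By (a) and Fubini's theorem,
\begin{equation}\label{eq series}
\sum_{|l|\le r}|c_l|<\infty,\qquad
S_r(\sigma)=\sum_{|l|\le r}c_l,\qquad
\Lambda(\psi):=-\langle\Theta,\psi\psi_\sigma\rangle=\sum_l\psi(l)c_l .
\end{equation}

(b) If $\psi$ is a radial $r$-cutoff, then $-\psi'(t)\,dt$ is a probability measure on $[r,\infty)$. It gives mass $\psi(l)$ to $\{t\ge|l|\}$ whenever $|l|>1/r$. So
\[
\Bigl|\Lambda(\psi)-\int_r^\infty S_t(\sigma)\,(-\psi'(t))\,dt\Bigr|\le\sum_{|l|\le1/r}|c_l| ,
\]
which tends to $0$ as $r\to\infty$. Thus, if $S_t(\sigma)$ converges, then the radial pairing equals minus its limit. Conversely, for $t\ge r$, the indicator function of $[-t,t]$ is a pointwise limit on $\Rnz$ of radial $r$-cutoffs supported in a fixed bounded interval. So $S_t(\sigma)$ is a limit of the corresponding numbers $\Lambda(\psi)$, and it converges as $t\to\infty$ if the radial pairing exists.

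(c) If $\sum_l|c_l|<\infty$, then the pairing equals $-\sum_lc_l$, by \eqref{eq series}. Conversely, suppose that the pairing exists, and choose $r$ for $\varepsilon=1$. For every finite set $I$ of lengths outside $[-r,r]$, both $S_r(\sigma)$ and $S_r(\sigma)+\sum_{l\in I}c_l$ are limits of numbers $\Lambda(\psi)$ for $r$-cutoffs $\psi$, as above. So $|\sum_{l\in I}c_l|\le2$ for all such $I$, and hence $\sum_l|c_l|<\infty$.

In both cases the pairing equals $-\lim_{r\to\infty}S_r(\sigma)$, which is \eqref{eq main}.
\end{proof}

\begin{remark}
The proof in \cite{HS} takes the flat $g$-trace class property as given, and treats $L_g(\varphi)$ as having no accumulation point in $\R$. Theorem \ref{thm main} also holds with these two assumptions in place of absolute convergence. Indeed, (a), for a function $\psi$ that isolates one length, shows that each $a_l$ is integrable. This gives \eqref{eq series}, as all sums are finite.
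\end{remark}

\section{Convergence}

This section is not needed for the proofs above. It shows when the convergence condition is automatic, and why Theorem \ref{thm main} has to be stated as it is.

\subsection{Closed conjugacy classes}

Closedness of the conjugacy class is a familiar condition for convergence of orbital integrals, and occurs in the present context in \cite{HP}. It holds, for instance, if $G$ is discrete or $G/Z$ is compact.

\begin{proposition}\label{prop closed}
If $\varphi$ is $g$-nondegenerate and the conjugacy class of $g$ is closed, then the truncations \eqref{eq truncation} and the integral in Theorem \ref{thm Guillemin} converge absolutely.
\end{proposition}

\begin{proof}
First, $Y_g$ is closed in $\R\times M$. Otherwise, there are $(l_j,m_j)\in Y_g$ converging to a point $(0,m)$, and $g$ lies in the compact stabiliser $G_m$. Averaging over $G_m$ gives a $g$-invariant smooth function $f$ with $(uf)(m)=1$. Then $f(\varphi_{l_j}(m_j))=f(gm_j)=f(m_j)$. This is impossible for large $j$, because $f$ increases strictly along the flow near $m$.

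Let $C:=\supp\chi$ and $r>0$. Suppose that $h$ contributes to the integral, through a length $|l|\le r$. Then $hgh^{-1}C$ meets $\varphi_{[-r,r]}(C)$. By properness, this confines $hgh^{-1}$ to a compact set. The group $G$ is $\sigma$-compact, as $M$ is and the action is proper. By the open mapping theorem for transitive actions, $hZ\mapsto hgh^{-1}$ is therefore a homeomorphism from $G/Z$ onto the closed conjugacy class. So $hZ$ lies in the image of a compact set $\Omega\subset G$.

For $h\in\Omega$, the integrand only involves the compact set $Y_g\cap([-r,r]\times\Omega^{-1}C)$. This is covered by finitely many arcs as in Lemma \ref{lem displacement}. So the integrand, with absolute values, is bounded and has compact support in $G/Z$.
\end{proof}

\begin{remark}
Screw motions of $\R^n$ have closed conjugacy classes, so Proposition \ref{prop closed} conflicts with the divergence stated in Lemma 5.8 in \cite{HS}. In the notation used there, the translation part $x'$ of $h=(x',r')$ is taken modulo $\R v_0$. Right cosets of $\R v_0$ require it to be taken modulo $\R r'v_0$, and then the singular Jacobian factor does not appear.
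\end{remark}

\subsection{Three examples}

Let $H$ be a second countable, locally compact abelian group. Let $K<H$ be a compact subgroup such that $H/K$ is a Lie group with identity component $\R$ or $\R/\Z$, parametrised by the natural map $\epsilon\colon\R\to H/K$. Let a countable group $Q$ act on $H$ by automorphisms preserving Haar measure, and let $g\in H$ have trivial stabiliser in $Q$. Set
\[
G:=H\rtimes Q,\qquad M:=G/K,\qquad\varphi_t(xK):=x\,\epsilon(t),
\]
and let $F$ be the trivial line bundle. Then $G$ is unimodular, $Z=H$ and $G/Z=Q$, with counting measure. The flow is $g$-nondegenerate because $\dim M=1$. Take $\chi\ge0$ supported in the component $\epsilon(\R)$, with integral $1$, and normalise Haar measure accordingly. Then for $q\in Q$,
\[
a_l(q)=\begin{cases}1&\text{if }\epsilon(l)=q(g)K;\\0&\text{otherwise.}\end{cases}
\]

The \emph{double} of such an example consists of the group $G\times\{\pm1\}$, the element $(g,-1)$ and the manifold $M\sqcup M$. Here $-1$ acts trivially, except that it changes the sign of the fibres of $F$ over the second copy. On that copy, we may change $\chi$ or reverse the flow. The coefficients $a_l(q)$ of the double are those of the first copy minus those of the second.

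\begin{example}\label{ex torus}
Let $H=(\R/\Z)^2$ and $K=\{0\}\times\R/\Z$. Let $Q=\Z$ act through a hyperbolic automorphism, and let $g$ have infinite order. For every $q$, there is an $l\in[1,2]$ with $a_l(q)=1$. By Theorem \ref{thm main}(a), the operator $(-1)^NN\Phi_\psi^*$ is not flat $g$-trace class if $\psi\ge0$ equals $1$ on $[1,2]$. So the trace class claim in Theorem 2.28 in \cite{HSG} needs a convergence condition.

In the double, with equal data on both copies, all $a_l(q)$ vanish. So $S_r(\sigma)=0$ for all $r$ and $\sigma$. But \eqref{eq flat trace} still diverges if $f$ equals $\chi$ on one copy and $0$ on the other, so neither pairing is defined.
\end{example}

\begin{example}\label{ex dyadic}
Let $H=\R\times\Q_2$, $K=\{0\}\times\Z_2$ and $g=(1,0)$. Let $q\in Q=\Z$ act as multiplication by $2^q$. Then $a_l(q)=1$ exactly if $l=2^q$. On each component of $M$, the element $q(g)$ acts as the flow for time $2^{q-q'}$, where $q'$ depends only on the component. So \eqref{eq flat trace} is a locally finite sum, and all the operators are flat $g$-trace class.

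Form the double, translating $\chi$ by $1\in Q$ on the second copy. Then $\Theta=-\sum_q(\delta_{2^q}-\delta_{2^{q-1}})=0$, so both pairings are well-defined for all $\sigma$. But $S_r(\sigma)$ diverges, since its integrand $\psi_\sigma(2^q)-\psi_\sigma(2^{q-1})$ is unbounded as $q\to-\infty$.
\end{example}

\begin{example}\label{ex primes}
For the unit speed flow on $\R/\Z$, with $G$ trivial, holonomy $-1$ and $\sigma=0$, we have $c_l=(-1)^l/|l|$. So the conditions in (b) and (c) of Theorem \ref{thm main} differ.

They can even differ for all $\sigma$. Let $(p_i)$ be a sequence of primes in which each prime $p$ occurs $p!$ times. Let $H$ be the product of $\R$ and the restricted product of the fields $\Q_{p_i}$, let $K=\prod_i\Z_{p_i}$, and let $g=(1;1,1,\dots)$. Let the $i$th generator of $Q=\bigoplus_i\Z$ multiply the factors $\R$ and $\Q_{p_i}$ by $p_i$. Then $a_l(q)=1$ exactly if all $q_i\ge0$ and $l=\prod_ip_i^{q_i}$. The truncations are finite sums, and $\sum_qa_p(q)=p!$ for each prime $p$.

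In the double with the flow reversed on the second copy, $c_{-l}=-c_l$. So $S_r(\sigma)=0$ for all $r$ and $\sigma$, whereas $\sum_l|c_l|=\infty$ for all $\sigma$. The radial pairing is always well-defined, and the unrestricted one never is.
\end{example}

\end{document}
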